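# A short proof of the algebraic independence of logarithms of rank 2 Drinfeld modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chang's theorem on the algebraic independence of logarithms and quasi-logarithms of rank 2 Drinfeld modules with complex multiplication. Its only transcendence input is the linear independence criterion of Anderson, Brownawell and Papanikolas. It uses no motives, Galois groups or algebraic groups, and needs no separability hypothesis. The key point is that a minimal relation among Anderson generating functions defines a cone, whose vertex is an explicit formal solution at $t=\infty$. Two short supplements treat modules without complex multiplication and periods of the third kind.

## 1. Introduction

Let $A=\mathbb F_q[\theta]$ and $k=\mathbb F_q(\theta)$, of characteristic $p$. Let $C=\mathbb C_\infty$ be the completed algebraic closure of $\mathbb F_q((1/\theta))$, and $\bar k$ the algebraic closure of $k$ in $C$. Write $\tau$ for the $q$-th power map, and fix a rank 2 Drinfeld module
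$$\rho_t=\theta+\kappa\tau+\Delta\tau^2,\qquad \kappa,\Delta\in\bar k,\quad \Delta\neq0 .$$

We use the basic analytic theory of Drinfeld modules [G, Ch. 4]. The exponential $e(z)=\sum_{j\ge0}e_jz^{q^j}$, with $e_0=1$, is entire and satisfies $e(\theta z)=\rho_t(e(z))$. Its kernel $\Lambda$, the period lattice, is a free $A$-module of rank 2. For each $\beta$ in $\operatorname{End}(\rho)=\{\beta\in C:\beta\Lambda\subset\Lambda\}$ there is $b\in C[\tau]$ with $e(\beta z)=b(e(z))$. The fraction field of $\operatorname{End}(\rho)$ is
$$K=k\cdot\operatorname{End}(\rho)=\{c\in C: c\Lambda\subset k\Lambda\}.$$
If $K\ne k$, then $\rho$ has *complex multiplication* (CM), and $k\Lambda$ has dimension 1 over $K$. The quasi-periodic function $F_\tau$ is the entire series determined by $F_\tau(\theta z)-\theta F_\tau(z)=e(z)^q$ and $F_\tau(z)\equiv0 \pmod{z^q}$.

**Theorem 1.** *Let $u_1,\dots,u_n\in C$ be linearly independent over $\operatorname{End}(\rho)$, with all $e(u_i)\in\bar k$. Then the $2n$ numbers*
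$$u_1,\dots,u_n,\ F_\tau(u_1),\dots,F_\tau(u_n)$$
*are algebraically independent over $\bar k$.*

### Previous work

For CM with $K/k$ separable, this is the main theorem of Chang [C, Thm. 1.2.2]. Chang and Papanikolas proved the case without CM for odd $p$ [CP1], and later the analogous theorem for all Drinfeld modules of any rank [CP2].

These proofs use Papanikolas's theorem [Pa], which combines the criterion of [ABP] with Tannakian duality and difference Galois theory. They then compute a motivic Galois group. In [C] the computation uses Thiery's theorem on CM periods, an independence theorem in an Ext group, a smoothness statement, and Hardouin's description of unipotent radicals [H]. In [CP2] it uses Pink's open image theorem and, for inseparable $K/k$, an appendix by Conrad on algebraic groups. Recent extensions such as [GN, MN] also work with motivic Galois groups.

For the Carlitz module, which has rank 1, proofs without Galois groups are due to Denis [D] (in a special case), Pellarin [Pe2] and Estienne [E].

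### What is new

The statements proved here are known; the contribution is the proof. We keep the criterion of [ABP], a general statement about linear relations that also underlies [C, CP1, CP2]. Everything else is replaced by Euclidean division, a degree count and Taylor's formula. No result of [C, CP1, CP2, H, Pa] is used.

**Sections 2–4 contain the whole proof of Chang's theorem**, including the inseparable case excluded in [C]. Section 5 adds the case without CM, in every characteristic. Section 6 proves the two remaining theorems in the introduction of [C].

Several ingredients have precedents. The use of Anderson generating functions follows [A] and [Pe1, §4.2]. Lemma 3 is a form of Yu's description of the sub-$t$-modules of $\rho^n$ [Y]. The degree count (5) expresses purity in the sense of [A]. Applying the functional equation to a minimal relation is classical in Mahler's method. The new step, to my knowledge, is Lemma 4 together with its use in Proposition 6.

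## 2. From numbers to functions

Put $L=C(t)$ and $\hat L=C((1/t))$. Let $\mathbb T\subset C[[t]]$ be the ring of series converging on $|t|\le1$. For a Laurent series $h$ in $t$ or in $1/t$, the *twist* $h^{(j)}$ is obtained by raising each coefficient to the power $q^j$. Twisting is an automorphism of each of $L$, $\hat L$, $\mathbb T$ and $C((t))$.

The Anderson generating function of $u\in C$ is
$$f_u=\sum_{l\ge0}e(\theta^{-l-1}u)\,t^l=\sum_{j\ge0}\frac{e_ju^{q^j}}{\theta^{q^j}-t}\in\mathbb T .$$
Applying $\rho_t$ to the coefficients of the first series shows that $f=f_u$ satisfies
$$\kappa f^{(1)}+\Delta f^{(2)}=(t-\theta)f+e(u).\tag{1}$$
The second series shows that $f_u$ and its twists are meromorphic on $C$, and that $(t-\theta)f_u$, $f_u^{(1)}$, $f_u^{(2)}$ converge for $|t|<|\theta|^q$. Since $F_\tau(z)=\sum_j e_j^qz^{q^{j+1}}/(\theta^{q^{j+1}}-\theta)$, it also gives
$$\big((t-\theta)f_u\big)(\theta)=-u,\qquad f_u^{(1)}(\theta)=F_\tau(u).\tag{2}$$

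We shall prove the following statement about functions.

**Theorem 2.** *If $u_1,\dots,u_n\in C$ are linearly independent over $K$, then the $2n$ functions $f_{u_i},f_{u_i}^{(1)}$ are algebraically independent over $L$.*

To deduce Theorem 1, we use the entire function
$$\Omega=(-\theta)^{-q/(q-1)}\prod_{j\ge1}\big(1-t/\theta^{q^j}\big),$$
which satisfies $\Omega^{(-1)}=(t-\theta)\Omega$ and $\Omega(\theta)\ne0$, together with the following result.

**ABP criterion** [ABP, Thm. 3.1.1 and Prop. 3.1.3]. *Let $\Phi$ be a square matrix over $\bar k[t]$ whose determinant vanishes at most at $t=\theta$. Let $\psi$ be a column vector over $\mathbb T$ with $\psi^{(-1)}=\Phi\psi$. Then the entries of $\psi$ are entire. Every $\bar k$-linear relation among their values at $\theta$ is the specialization of a $\bar k[t]$-linear relation among the entries themselves.*

*Proof that Theorem 2 implies Theorem 1.* Let $\psi$ have the entries $\Omega$ and $\Omega f_{u_i}^{(1)},\Omega f_{u_i}^{(2)}$ for $1\le i\le n$. By (1),
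$$(\Omega f_u^{(1)})^{(-1)}=-e(u)\,\Omega+\kappa\,\Omega f_u^{(1)}+\Delta\,\Omega f_u^{(2)},\qquad (\Omega f_u^{(2)})^{(-1)}=(t-\theta)\,\Omega f_u^{(1)} .$$
So $\psi^{(-1)}=\Phi\psi$, where $\Phi$ is a block triangular matrix over $\bar k[t]$ with determinant $(-\Delta)^n(t-\theta)^{n+1}$.

The monomials of degree $d$ in the entries of $\psi$ satisfy the system with matrix $\operatorname{Sym}^d\Phi$, whose determinant is a power of $\det\Phi$. They are $\Omega^d$ times the monomials of degree at most $d$ in the $f_{u_i}^{(1)},f_{u_i}^{(2)}$. By Theorem 2, twisted once, they are linearly independent over $L$. By the criterion, their values at $\theta$ are linearly independent over $\bar k$. As $d$ is arbitrary, the numbers
$$f_{u_i}^{(1)}(\theta)=F_\tau(u_i),\qquad f_{u_i}^{(2)}(\theta)=\Delta^{-1}\big(e(u_i)-u_i-\kappa F_\tau(u_i)\big)$$
are algebraically independent over $\bar k$. Theorem 1 follows. ∎

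## 3. The formal solution at infinity

Equation (1) also has a solution in $\hat L$:
$$g_u=-\sum_{l\ge0}e(\theta^lu)\,t^{-l-1}.$$
Indeed, applying $\rho_t$ to its coefficients gives $tg_u+e(u)$. Note that **$g_u=0$ when $u$ is a period**.

**Lemma 3.** *Let $u_1,\dots,u_n$ be $K$-linearly independent modulo $k\Lambda$, and let $\gamma_1,\dots,\gamma_{2n}$ be the series $g_{u_i},g_{u_i}^{(1)}$. For every $\nu\in\{1,p,p^2,\dots\}$, the series $1,\gamma_1^\nu,\dots,\gamma_{2n}^\nu$ are linearly independent over $L$.*

*Proof.* Suppose there is a nontrivial relation, with coefficients in $C[t]$. Separating the exponents of $t$ modulo $\nu$ and taking $\nu$-th roots, we may assume $\nu=1$. Thus
$$\sum_{i,j}t^j\big(a_{ij}g_{u_i}+b_{ij}g_{u_i}^{(1)}\big)\in C[t],$$
with $a_{ij},b_{ij}\in C$ not all zero. Put $m_i=\sum_j(a_{ij}+b_{ij}\tau)\rho_t^{\,j}\in C[\tau]$. The $m_i$ are not all zero, because $\rho_t^{\,j}$ and $\tau\rho_t^{\,j}$ have degrees $2j$ and $2j+1$. The coefficient of $t^{-l-1}$ gives
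$$\sum_i m_i\big(e(\theta^lu_i)\big)=0\qquad\text{for all } l\ge0.\tag{3}$$

The tuples $(m_i)$ satisfying (3) form a left $C[\tau]$-module, stable under right multiplication by $\rho_t$. Choose a nonzero tuple with minimal support, say with $m_1\neq0$. Among tuples with this support, take $\deg m_1$ minimal. Euclidean division gives $m_1\rho_t=\varphi m_1+r$ with $\deg r<\deg m_1$. The tuple $(m_i\rho_t-\varphi m_i)$ satisfies (3), so it is zero by minimality. Hence each series $E_i=m_i\circ e$ solves
$$E(\theta z)=\varphi(E(z)).\tag{4}$$

If a nonzero $\mathbb F_q$-linear power series solves (4) and begins in degree $q^s$, then the constant term of $\varphi$ is $\theta^{q^s}$. So $s$ is the same for all such solutions. Choose $c_i\in C$, with $c_1=1$, such that $E_i(z)-E_1(c_iz)$ has no term of degree $q^s$. This difference solves (4), so it vanishes. Thus $E_i(z)=E_1(c_iz)$.

By (4), the zeros of $E_1$ form an $A$-module $\Lambda'\supset\Lambda$. The map $e$ embeds $\Lambda'/\Lambda$ in the finite set $\ker m_1$, so $\Lambda'\subset k\Lambda$. Now $E_1(c_i\Lambda)=E_i(\Lambda)=0$, whence $c_i\in K$. Finally, (3) with $l=0$ says $E_1(\sum c_iu_i)=0$. So $\sum c_iu_i\in k\Lambda$, a contradiction. ∎

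## 4. A minimal relation is a cone

Fix any $u_1,\dots,u_n\in C$. Take variables $X=(X_1,\dots,X_n)$ and $Y=(Y_1,\dots,Y_n)$. Let $I\subset L[X,Y]$ be the prime ideal of polynomials vanishing at the point $\mathbf f$ with coordinates $X_i=f_{u_i}$, $Y_i=f_{u_i}^{(1)}$.

Let $T$ be the ring automorphism of $\hat L[X,Y]$ that twists coefficients once and satisfies
$$TX_i=Y_i,\qquad TY_i=\Delta^{-1}\big((t-\theta)X_i-\kappa Y_i+e(u_i)\big).$$
It preserves total degree and restricts to an automorphism of $L[X,Y]$. By (1), we have $(TP)(\mathbf f)=P(\mathbf f)^{(1)}$ for $P\in L[X,Y]$. Hence $T(I)=I$.

Move the origin to the formal solution by putting
$$x_i=X_i-g_{u_i},\qquad y_i=Y_i-g_{u_i}^{(1)} .$$
Since $g_{u_i}$ satisfies (1), the constant terms disappear:
$$Tx_i=y_i,\qquad Ty_i=\Delta^{-1}\big((t-\theta)x_i-\kappa y_i\big).$$
So $T$ and $T^{-1}$ preserve the forms (homogeneous polynomials) of each degree in $x,y$.

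Give the monomial $t^jx^ay^b$ the weight $2j+|b|$, where $j\in\mathbb Z$ and $a,b$ are multi-indices. For $R\in\hat L[x,y]$, let $w(R)$ be the largest weight of a monomial occurring in $R$, with $w(0)=-\infty$. We have
$$T(t^jx^ay^b)=\Delta^{-|b|}\,t^{j+|b|}x^by^a+\text{terms of lower weight}.$$
The leading monomial on the right has weight $(2j+|b|)+(|a|+|b|)$, and it determines $(j,a,b)$. So leading terms cannot cancel, and
$$w(TR)=w(R)+m\qquad\text{for every form $R$ of degree $m$ in $x,y$.}\tag{5}$$

**Lemma 4.** *Let $P$ be a nonzero element of $I$ of least total degree $d$, and let $H\in L[X,Y]$ be its homogeneous part of degree $d$. Then $P(X,Y)=H(x,y)$.*

*Proof.* Let $V$ be the $L$-vector space of elements of $I$ of degree at most $d$. Write each $R\in V$ as $R_0+\dots+R_d$, where $R_m$ is a form of degree $m$ in $x,y$. Translation does not change the top-degree coefficients, so $R_d\in L[x,y]$ and $P_d=H(x,y)$.

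Fix $m<d$. By minimality of $d$, the $L$-linear map $R\mapsto R_d$ is injective on $V$. So there is an $L$-linear map $\ell$, from the forms of degree $d$ in $L[x,y]$ to $\hat L[x,y]$, with $\ell(R_d)=R_m$ for all $R\in V$. Choose $c\in\mathbb Z$ with $w(\ell(x^ay^b))\le c$ for the finitely many monomials $x^ay^b$ of degree $d$. Then
$$w(R_m)\le w(R_d)+c\qquad\text{for all }R\in V .$$
Apply this to $R=T^{-N}P\in V$. By (5),
$$w(P_m)-Nm\le w(P_d)-Nd+c\qquad\text{for all }N\ge0 .$$
Since $m<d$, this forces $P_m=0$. ∎

**Corollary 5.** *If $\omega$ is a nonzero period, then $f_\omega$ and $f_\omega^{(1)}$ are algebraically independent over $L$.*

*Proof.* Suppose not. As $g_\omega=0$, Lemma 4 gives a homogeneous relation. Since $f_\omega\neq0$ by (2), the meromorphic function $h=f_\omega^{(1)}/f_\omega$ is algebraic over $L$.

Such a function is rational. Indeed, its product with a suitable nonzero polynomial is integral over $C[t]$. That product has no poles and has polynomial growth, so it is a polynomial.

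But (1) gives $\Delta hh^{(1)}+\kappa h=t-\theta$. The left side has degree at most $0$ if $\deg h\le0$, and degree $2\deg h$ otherwise. It cannot have degree 1. ∎

**Proposition 6.** *Let $\omega_1,\dots,\omega_s\in\Lambda$ be a $K$-basis of $k\Lambda$. If Theorem 2 holds for this family, then it holds for every family.*

*Proof.* First, the field $\mathcal F=L(f_{u_i},f_{u_i}^{(1)}:1\le i\le n)$ depends only on the $K$-span of the $u_i$. By (1) it is stable under twisting, so it suffices to check that $\{u:f_u\in\mathcal F\}$ is a $K$-vector space. The map $u\mapsto f_u$ is $\mathbb F_q$-linear, and $f_{\theta u}=tf_u+e(u)$. Hence $f_{a(\theta)u}\in a(t)f_u+C[t]$ for $a\in\mathbb F_q[t]$, so the set is a $k$-vector space. It is stable under $\operatorname{End}(\rho)$, because $e(\beta z)=\sum b_je(z)^{q^j}$ implies $f_{\beta u}=\sum b_jf_u^{(j)}$.

Theorem 2 says that $\mathcal F$ has transcendence degree $2n$ over $L$. We may therefore enlarge the independent family until its span contains $\Lambda$, and then change basis. So assume that $u_i=\omega_i$ for $i\le s$. Then $u_{s+1},\dots,u_n$ are $K$-linearly independent modulo $k\Lambda$.

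Write $U$ for the variables $X_i,Y_i$ with $i\le s$. Write $Z=(Z_j)$ for the other variables, and $\gamma=(\gamma_j)$ for the corresponding series $g_{u_i},g_{u_i}^{(1)}$. Suppose $I\ne0$. Since $g_{\omega_i}=0$, Lemma 4 gives a nonzero relation
$$P(U,Z)=H(U,Z-\gamma),$$
where $H$ is a form of degree $d$, and both $P$ and $H$ have coefficients in $L$.

By hypothesis, $H$ must involve some $Z_j$. Let $\nu\geq1$ be the largest power of $p$ dividing all exponents of all the $Z_j$ in $H$. Then $H=G(U,Z^\nu)$, where $Z^\nu=(Z_j^\nu)$, and the partial derivatives $G_j=\partial G(U,Z)/\partial Z_j$ are not all zero. By Taylor's formula, the homogeneous part of degree $d-\nu$ of $P=G(U,Z^\nu-\gamma^\nu)$ is
$$-\sum_j\gamma_j^\nu\,G_j(U,Z^\nu).$$
Its coefficients lie in $L$. Taking the coefficient of a monomial that occurs in some $G_j(U,Z^\nu)$ gives a nontrivial $L$-linear relation among $1$ and the $\gamma_j^\nu$. This contradicts Lemma 3. ∎

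If $\rho$ has CM, then $s=1$, and Corollary 5 verifies the hypothesis of Proposition 6. **This proves Theorems 2 and 1 for every $\rho$ with CM, and in particular Chang's theorem.**

## 5. Supplement: the case without CM

We shall use the following observation, here and in Section 6:
$$h\in\mathbb T,\quad h^{(1)}=(t-\theta)^mh\quad\Longrightarrow\quad\big((t-\theta)\Omega\big)^mh\in\mathbb F_q[t]\qquad(m\ge0).\tag{6}$$
Indeed, the product is fixed by twisting, so its coefficients lie in $\mathbb F_q$, and they tend to zero.

Let $\omega_1,\omega_2$ be an $A$-basis of $\Lambda$, and put $f_i=f_{\omega_i}$. By Proposition 6, the next result completes the proof of Theorems 1 and 2.

**Proposition 7.** *If $f_1,f_1^{(1)},f_2,f_2^{(1)}$ are algebraically dependent over $L$, then $\rho$ has CM.*

*Proof.* Use the notation of Section 4 with $n=2$ and $u_i=\omega_i$. Then $x_i=X_i$, $y_i=Y_i$ and $I\neq0$. Call a nonzero polynomial $P$ over $L$ *semi-invariant* if $TP=\chi P$ for some $\chi\in L^\times$. Each homogeneous part of $P$ then satisfies the same equation. So by (5), $P$ is a form of degree $2\deg\chi$.

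*Step 1: there is a nonconstant semi-invariant binary form.* The determinant $D=X_1Y_2-X_2Y_1$ is semi-invariant, with $\chi=-(t-\theta)/\Delta$. The value of $D(\mathbf f)$ at $t=0$ is $v_1v_2^q-v_2v_1^q$, where $v_i=e(\omega_i/\theta)$. The $v_i$ are linearly independent over $\mathbb F_q$, so $D\notin I$.

The map $T$ is an automorphism of both polynomial rings
$$S'=L[X_1,Y_1,D]\subset S=L[X_1,Y_1,X_2,Y_2].$$
If $I\cap S'\ne0$, this prime of $S'$ has height one, by Corollary 5. If $I\cap S'=0$, then $S/I$ has transcendence degree 3, so $I$ has height one. In either case we have a nonzero principal prime ideal preserved by $T$, and its generator is a semi-invariant in $I$. Dividing by a power of $D$, we obtain a semi-invariant $P\in I$ not divisible by $D$ in $S$. It is a form of degree $2m$ for some $m\ge1$.

For an indeterminate $a$, the substitution $(X_1,Y_1,X_2,Y_2)\mapsto(X,Y,aX,aY)$ has kernel $(D)$; from now on $X,Y$ are single variables. As $\mathbb F_q[t]$ is infinite, we can choose $a\in\mathbb F_q[t]$ with
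$$B(X,Y)=P(X,Y,aX,aY)\neq0 .$$
Since $a^{(1)}=a$, the form $B$ is semi-invariant:
$$TB=B^{(1)}\big(Y,\ \Delta^{-1}((t-\theta)X-\kappa Y)\big)=\chi B.\tag{7}$$

*Step 2: normalization.* Rescale $B$ so that its coefficients lie in $C[t]$ and have no common zero. Then $\chi$ is a polynomial, of degree $m$. The substitution in (7) is invertible at every $t\ne\theta$, so $\chi$ vanishes only at $\theta$. After multiplying $B$ by a constant, we have $\chi=(t-\theta)^m$.

By (7), the coefficient of $X^jY^{2m-j}$ in $TB$ is divisible both by $(t-\theta)^j$ and by $(t-\theta)^m$. Hence
$$(t-\theta)^mB=\sum_{j=0}^{2m}b_j\cdot\big((t-\theta)X\big)^jY^{2m-j},\qquad b_j\in C[t],\quad\operatorname{ord}_\theta b_j\ge m-j.\tag{8}$$

*Step 3: $z_0=\omega_2/\omega_1$ is quadratic over $k$.* Let $z$ be a variable fixed by twisting, and put
$$f=zf_1-f_2,\qquad Q(t,z)=\big((t-\theta)\Omega\big)^mB(f,f^{(1)}).$$
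By (1) and (7), $B(f,f^{(1)})^{(1)}=(t-\theta)^mB(f,f^{(1)})$. So $Q\in\mathbb F_q[t,z]$ by (6). Since $B(f_1,f_1^{(1)})\ne0$ by Corollary 5, we have $\deg_zQ=2m$. By (2), the function $(t-\theta)f$ vanishes at $(t,z)=(\theta,z_0)$. So (8) shows that $Q$ vanishes to order at least $m$ at this point.

In particular, $z_0$ is algebraic over $k$. By Gauss's lemma, the polynomials in $\mathbb F_q[t,z]$ vanishing at $(\theta,z_0)$ are the multiples of one irreducible polynomial $\mu$. As $\mu$ is not a $p$-th power, one of its two partial derivatives is nonzero. That derivative is not divisible by $\mu$, so $\mu$ vanishes to order exactly one at $(\theta,z_0)$.

It follows that $\mu^m$ divides $Q$, and hence $\deg_z\mu\le2$. Therefore multiplication by $z_0$ preserves $k\Lambda=\omega_1(k+kz_0)$. So $z_0\in K\setminus k$. ∎

## 6. Supplement: periods of the third kind

The first statement is [C, Thm. 1.2.3], without the assumption that $p$ is odd.

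**Corollary 8.** *Let $\omega\in\Lambda$ and $u_1,\dots,u_n\in C$, with all $e(u_i)\in\bar k$. Suppose that $\omega,u_1,\dots,u_n$ are linearly independent over $\operatorname{End}(\rho)$. Put $\lambda_i=\omega F_\tau(u_i)-u_iF_\tau(\omega)$. Then $\omega,F_\tau(\omega),\lambda_1,\dots,\lambda_n$ are algebraically independent over $\bar k$.*

*Proof.* By Theorem 1, the $2n+2$ numbers $\omega,F_\tau(\omega),u_i,F_\tau(u_i)$ are algebraically independent. The $2n+2$ numbers $\omega,F_\tau(\omega),u_i,\lambda_i$ generate the same field, so they are algebraically independent too. ∎

The second is Chang's formula [C, Thm. 1.2.1], generalized in [CN]. As in [C], we compare two solutions of a difference equation, but a scalar equation suffices. Let $\tilde\pi=-1/\Omega(\theta)$ be the Carlitz period.

**Proposition 9.** *Let $\alpha\in\bar k$, and let $\phi$ be the $t$-module with*
$$\phi_t=\begin{pmatrix}\rho_t&0\\ \alpha\tau&\theta+\tau\end{pmatrix}.$$
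*Choose $\xi$ and $u$ with $\xi^{q-1}=-\Delta$ and $e(u)=\alpha/\xi$. For every $(\omega,\lambda)\in\ker\exp_\phi$, there is $a\in\mathbb F_q[t]$ with*
$$\lambda=-\xi\big(uF_\tau(\omega)-\omega F_\tau(u)\big)+a(\theta)\tilde\pi .$$

*Proof.* The first coordinate of $\exp_\phi(z_1,z_2)$ is $e(z_1)$, so $\omega\in\Lambda$. Define $h\in\mathbb T$ by
$$\sum_{l\ge0}\exp_\phi\big(\theta^{-l-1}\omega,\theta^{-l-1}\lambda\big)\,t^l=(f_\omega,h).$$
As in (1) and (2), applying $\phi_t$ to the coefficients and expanding in partial fractions give
$$h^{(1)}=(t-\theta)h-\alpha f_\omega^{(1)},\qquad\big((t-\theta)h\big)(\theta)=-\lambda .$$
Put $W=\xi\big(f_\omega f_u^{(1)}-f_uf_\omega^{(1)}\big)$. By (1),
$$W^{(1)}=-\xi\big(f_\omega^{(1)}\Delta f_u^{(2)}-f_u^{(1)}\Delta f_\omega^{(2)}\big)=(t-\theta)W-\alpha f_\omega^{(1)} .$$
So (6) applies to $h-W$, and $a=(t-\theta)\Omega\cdot(h-W)$ lies in $\mathbb F_q[t]$. Evaluating at $\theta$ with (2) gives
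$$a(\theta)\tilde\pi=\lambda+\xi\big(uF_\tau(\omega)-\omega F_\tau(u)\big).\qquad∎$$
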